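\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Pareto Sums of Smoothed Pareto Sets:\\ Lower Bounds and a Near-Linear Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pareto sum of two planar Pareto sets $A,B$ of size $n$ is the set of non-dominated points of their Minkowski sum. Even if it has only $k=\bigO(n)$ points, the known exact algorithms for general inputs take close to quadratic time. Funke, Hespe, Sanders, Storandt and Truschel asked whether average-case or slightly perturbed inputs admit subquadratic algorithms. We show that they admit near-linear ones. Suppose that the vertical gaps between consecutive points of $A$ are independent random numbers in $(0,1]$ with densities bounded by $\phi$. An adversary chooses these densities, all $x$-coordinates, and the whole set $B$, subject only to $B$ having height at most $n$. Then a short deterministic algorithm computes the exact Pareto sum in time $\bigO(n\phi^2\log^3 n+k\log^2 n)$, with high probability and in expectation. If $B$ is perturbed as well, then $k=\bigO(n\phi\log^2 n)$, which is tight up to the logarithms. Any polynomial improvement of the factor $\phi^2$ yields a truly subquadratic worst-case algorithm for (min,+)-convolution. We also obtain near-linear bounds for arbitrary integer instances under relative perturbations (in terms of their range), for smoothed (min,+)-convolution, and for standard benchmark distributions. The analysis rests on a tail bound for the near-minima of a random walk that holds under every drift.
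\end{abstract}

\section{Introduction}
Algorithms for problems with two objectives often combine two sets of partial solutions. Each solution from the first set can be joined with each solution from the second, their cost vectors add up, and only the non-dominated results are kept. These results form the \emph{Pareto sum}. Computing it is, for instance, the main cost of building a contraction hierarchy for bi-criteria route planning~\cite{funke}.

For input size $n$ and output size $k$, Funke et al.~\cite{funke} gave algorithms with running times $\bigO(n^2\log n)$ and $\bigO(n\log n+nk)$. They also showed that the case $k=\Theta(n)$ is at least as hard as (min,+)-convolution. That problem has recently been solved in truly subquadratic time~\cite{av}, but the best exponent we know of is still about $1.92$~\cite{best}. So the worst case remains far from linear. On the other hand, the hard instances depend on a precise alignment: the points are equally spaced in one objective, so that about $n$ sums compete for each output point. Funke et al.\ closed their article by asking whether subquadratic time is possible on average, and they proposed smoothed analysis~\cite{st} as a way to find out.

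In this article, we answer their question. We view a Pareto set as a staircase and perturb the heights of its steps. It is enough to perturb one objective in one of the two sets, and the running time drops to near-linear in the input and output size. Perturbing steps keeps every input point non-dominated, so the speed-up is not caused by a shrinking input. It is also the relevant kind of noise: sorted random samples have steps of this form, whereas moving each point independently by a small fraction of the spacing leaves the problem as hard as (min,+)-convolution (Section~\ref{sec:lower}).

The idea is as follows, for steps of constant height and constant noise. Fix a budget for the first objective. For each point of $A$, consider the best value of the second objective that it can reach together with a point of $B$. Along $A$, these values form a random walk plus a drift chosen by the adversary. We prove that, whatever the drift, the points that come within $h$ of the minimum lie in $\bigO(\log n)$ runs of length $\bigO(h^2)$. At resolution $h$, such a run occupies only $\bigO(h)$ cells, and the output has only $\bigO(n/h)$ windows. Hence a search that repeatedly halves $h$ does near-linear work at every resolution.

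\section{Related Work}
Klamroth et al.~\cite{klamroth} compute Pareto sums by merging the columns of the sum matrix, and Kerb\'er\'en\`es et al.~\cite{box} discard groups of sums by means of bounding boxes. The successive algorithms of Funke et al.~\cite{funke} find the output points one by one, each by a search through all of $A$. Our algorithm combines successive search with pruning of groups. Neither ingredient is new; what is new is the guarantee that the pruning succeeds. Output-sensitive algorithms for three or more objectives were given by Gokaj et al.~\cite{gmt}.

For integer inputs, the planar problem is equivalent to a variant of 3SUM~\cite{gkst}. The new 3SUM algorithms~\cite{av,cimy,best} therefore make it truly subquadratic for $k=\Theta(n)$, see~\cite{gmt}. If \emph{both} coordinates are integers in $[0,W]$, time $\tilde{\bigO}(W^{1.5})$ is possible, and this yields fast additive approximations~\cite{approx}. That result builds on the algorithm of Chi et al.~\cite{chi} for bounded monotone (min,+)-convolution, which also refines blocks of indices from coarse to fine.

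Near-linear algorithms for (min,+)-convolution are known for sequences that are close to convex~\cite{bc} and for sequences in uniformly random order~\cite{bussieck}. Neither covers our inputs. The adversary may make them far from convex, and even a random walk without drift deviates from its convex hull by about $\sqrt n$.

Our input model follows Beier and V\"ocking~\cite{bv}: one objective is adversarial, and the other is given by independent numbers of bounded density. Their work bounds the number of Pareto optima, whereas our concern is the time needed to find them among $n^2$ sums. Counting near-optimal points to analyze an adaptive search was used by Grill et al.~\cite{grill} for a single Brownian path without drift. We need arbitrary drift, and a tail bound strong enough to cover all budgets at once. We reduce general distributions to fair coins by a Bernoulli decomposition, as in~\cite{agkw}.

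\section{Contribution}
Table~\ref{tab:overview} compares the running times. Our results are the following.
\begin{itemize}
\item We present Successive Refinement Search (SRS), which computes the exact Pareto sum of any input using additions, halvings and comparisons. If $A$ is $\phi$-smooth and $B$ is any Pareto set of height at most $n$, it takes time $\bigO(n\phi^2\log^3 n+k\log^2 n)$ (Corollary~\ref{cor:phi}). This follows from a more general statement: if every gap of size at most $s$ is uncertain by $\sqrt s$, then the time is near-linear in the total height and the output size (Theorem~\ref{thm:main}).
\item The largest typical output size of two $\phi$-smooth sets is $n\phi$, up to logarithmic factors (Theorem~\ref{thm:size} and Corollary~\ref{cor:phi}). So for two such sets the running time is near-linear for polylogarithmic $\phi$, and truly subquadratic for all $\phi\le n^{1/2-\varepsilon}$.
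\item An algorithm with time $\bigO(n\phi^\gamma)$ would solve worst-case (min,+)-convolution in time $\bigO(n^{1+\gamma/2})$ (Theorem~\ref{thm:reduce}).
\item We derive near-linear bounds for relative perturbations of integer instances, for smoothed (min,+)-convolution, and for the uniform and exponential sorted generators of~\cite{funke} (Section~\ref{sec:inputs}).
\end{itemize}

\begin{table}[t]
\centering
\caption{Running times for sets of size $n$ and output size $k$. The bounds for SRS hold with high probability, for $\phi\le n$ and $1/W\le\sigma\le1$.}
\label{tab:overview}
\begin{tabular}{|l|l|l|}
\hline
algorithm & input & running time\\
\hline
Sort \& Compare \cite{funke} & arbitrary & $\bigO(n^2\log n)$\\
Successive Sweep Search \cite{funke} & arbitrary & $\bigO(n\log n+nk)$\\
Monotone convolution \cite{approx} & integers $x,y\in[0,W]$ & $\tilde{\bigO}(W^{1.5})$\\
\hline
SRS & $A$ $\phi$-smooth, $B$ of height $\le n$ & $\bigO(n\phi^2\log^3n+k\log^2n)$\\
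SRS & $A$ and $B$ $\phi$-smooth & $\bigO(n\phi^2\log^4n)$\\
SRS & integers $y\in[0,W]$, relative noise $\sigma$ & $\bigO(W\sigma^{-2}\log^3W)$\\
\hline
\end{tabular}
\end{table}

\section{Formal Definitions}
We work on the real RAM. A point $p\in\R^2$ \emph{dominates} $q\neq p$ if $p.x\le q.x$ and $p.y\le q.y$.

\begin{definition}[Pareto set and Pareto sum]
A Pareto set is a finite subset of $\R^2$ in which no point dominates another. The Pareto sum $C$ of two Pareto sets $A,B$ consists of the points of $A+B=\{a+b: a\in A,\ b\in B\}$ that no point of $A+B$ dominates. We write $k=|C|$.
\end{definition}

Pareto sets are given in order of increasing $y$, and hence of decreasing $x$. We write $A=\{a_0,\dots,a_{n-1}\}$ and translate each input set so that its lowest point has $y$-coordinate $0$. The \emph{gaps} of $A$ are $g_j=a_j.y-a_{j-1}.y$ for $1\le j<n$. Its \emph{height} is the sum of its gaps.

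\begin{definition}[Smooth set]
A random Pareto set is $\phi$-smooth if its $x$-coordinates are fixed and its gaps are independent random variables in $(0,1]$ with densities at most $\phi$.
\end{definition}

For example, take any Pareto set with gaps at most $1-1/\phi$, and add to each gap an independent uniform number from $[0,1/\phi]$. As $\phi$ grows, the model approaches the worst case. Our proofs use a weaker assumption, which allows gaps of very different sizes and also discrete noise.

\begin{definition}[Rough set]
A random Pareto set is rough with gap bounds $s_1,\dots,s_{n-1}$ if its $x$-coordinates are fixed, its gaps are independent, $g_j\in(0,s_j]$, and
\[
\Pr\bigl[z\le g_j<z+\sqrt{s_j}\,\bigr]\le \tfrac12\qquad\text{for all } z\in\R .
\]
\end{definition}

The case $z=0$ shows that $s_j\ge1$. Multiplying all $y$-coordinates of $A$ and $B$ by the same positive number only rescales the Pareto sum.

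\begin{observation}\label{obs:scale}
After multiplying its $y$-coordinates by $4\phi^2$, a $\phi$-smooth set is rough with $s_j=4\phi^2$.
\end{observation}

Indeed, an interval of length $2\phi$ corresponds to one of length $1/(2\phi)$ before scaling. We assume that $\phi$, or more generally the scaling factor, is given. If $B$ is random, it is independent of $A$. An event holds \emph{with high probability} if it fails with probability at most $N^{-c}$. Here $N$ is the size parameter of the statement and $c$ is an arbitrary constant, on which the hidden constants may depend.

\section{Lower Bounds}\label{sec:lower}
We first examine how the running time has to depend on $\phi$. The size of the output alone forces a linear dependence.

\begin{theorem}\label{thm:size}
For $2\le\phi\le n$, there are $\phi$-smooth sets $A,B$ of size $n$ for which always $k\ge n\phi/2$.
\end{theorem}
\begin{proof}
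Let $a_i.x=-in$ and $b_j.x=-j$. Draw the gaps of $A$ uniformly from $[1/2,1]$ and those of $B$ uniformly from $(0,1/\phi]$. Fix $i$ and $j<\phi/2$, so that $b_j.y<1/2$. Any other sum $a_{i'}+b_{j'}$ whose $x$-coordinate is not larger than that of $a_i+b_j$ has $i'>i$, or $i'=i$ and $j'>j$. In both cases its $y$-coordinate is larger. Hence $a_i+b_j\in C$, and these points are distinct.
\end{proof}

In (min,+)-convolution, we are given arrays $u,v$ of length $n$ and have to compute $\min_{i+j=\ell}(u[i]+v[j])$ for all $\ell$. The next theorem shows that the reduction of~\cite{funke} survives noise of order $1/\sqrt n$.

\begin{theorem}\label{thm:reduce}
If the Pareto sum of two $\phi$-smooth sets of size $n$ can be computed in expected time $T(n,\phi)$, then (min,+)-convolution can be solved on every input in expected time $\bigO(n+T(n,\lceil12\sqrt n\,\rceil))$.
\end{theorem}
\begin{proof}
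Choose $U>\max u-\min u+\max v-\min v$, and set $a_i.x=u[i]-iU$ and $b_j.x=v[j]-jU$. Let $\phi=\lceil12\sqrt n\,\rceil$ and draw all gaps uniformly from $[1-1/\phi,1]$. They have mean $\mu\ge23/24$ and variance $1/(12\phi^2)$. By Kolmogorov's inequality,
\[
\Pr\Bigl[\max_i|a_i.y-i\mu|\ge\tfrac1{20}\Bigr]\le\frac{400n}{12\phi^2}<\frac14,
\]
and the same holds for $B$. We draw again until neither event occurs. This conditioning at most doubles the expected time for computing $C$.

Say that $a_i+b_j$ lies on diagonal $i+j$. A sum on diagonal $\ell$ has its $y$-coordinate within $1/10$ of $\ell\mu$, so its diagonal can be read off. Sums on higher diagonals have larger $y$-coordinates, and sums on lower diagonals have larger $x$-coordinates by the choice of $U$. Thus the sum on diagonal $\ell$ with the smallest $x$-coordinate, with ties broken by $y$, belongs to $C$. Its $x$-coordinate is $\min_{i+j=\ell}(u[i]+v[j])-\ell U$.
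\end{proof}

A bound $\bigO(n\phi^\gamma)$ with $\gamma<2$ therefore contains a truly subquadratic algorithm for (min,+)-convolution. With $\gamma<1.84$ it would beat the best exponent known to us, even for integer arrays. The second paragraph of the proof also applies if each point is moved independently from height $i$ by less than $1/20$. So noise of that kind does not help, even at constant strength.

\section{An Algorithm for Smoothed Pareto Sum Computation}
We describe the algorithm, prove the tail bound for random walks, and then combine the two. For $z\in\R\cup\{\infty\}$, let $b(z)$ be the lowest point of $B$ with $x$-coordinate smaller than $z$, and let $\beta(z)$ be its $y$-coordinate. If there is no such point, let $\beta(z)=\infty$. Both can be found by binary search. For a \emph{budget} $X$, define
\[
S_i(X)=a_i.y+\beta(X-a_i.x).
\]
This is the smallest $y$-coordinate of a sum that uses $a_i$ and has $x$-coordinate below $X$. It can only grow when $X$ decreases.

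\subsection{Successive Refinement Search (SRS)}
Let $h\ge1$ be a power of two. An \emph{$h$-cell} is a non-empty set $I=\{a\in A: y_I\le a.y<y_I+h\}$, where $y_I$ is a multiple of $h$. We store $y_I$ and the first and last index of the cell. Its last point, $\mathrm{top}(I)$, has the smallest $x$-coordinate in $I$. A cell can be split into at most two $(h/2)$-cells by one binary search.

Algorithm~\ref{alg:srs} reports $C$ in order of increasing $y$. The global variable $X$ holds the $x$-coordinate of the point reported last. The call $\textsc{Search}(t,h,L)$ handles the window $[t,t+h)$ of $y$-coordinates, and it receives its own copy of a list $L$ of $h$-cells.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{}{}
\caption{Successive Refinement Search}\label{alg:srs}
$H^*\leftarrow$ smallest power of two, at least $1$, that exceeds the sum of the heights of $A$ and $B$\;
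$X\leftarrow\infty$; call $\textsc{Search}(0,H^*,\{A\})$\;
\BlankLine
\Fn{$\textsc{Search}(t,h,L)$}{
  keep only the cells $I\in L$ with $y_I+\beta(X-\mathrm{top}(I).x)<t+h$\;\label{line:filter}
  \lIf{$L=\emptyset$}{\Return}
  \eIf{$h>1$}{
    $L'\leftarrow$ the $(h/2)$-cells contained in the cells of $L$\;
    $\textsc{Search}(t,h/2,L')$\;
    $\textsc{Search}(t+h/2,h/2,L')$\;
  }{
    $P\leftarrow\{i : a_i \text{ lies in a cell of } L \text{ and } S_i(X)<t+1\}$\;\label{line:points}
    \While{$P\neq\emptyset$}{
      $p\leftarrow$ the point $a_i+b(X-a_i.x)$, $i\in P$, with lexicographically smallest $(y,x)$\;
      report $p$; $X\leftarrow p.x$\;
      $P\leftarrow\{i\in P: S_i(X)<t+1\}$\;
    }
  }
}
\end{algorithm}

\begin{lemma}\label{lem:correct}
On every input, SRS reports exactly the points of $C$. At the start of each call $\textsc{Search}(t,h,L)$, we have $S_i(X)\ge t$ for all $i$. If a cell passes Line~\ref{line:filter} and $a_i$ is its top point, then $S_i(X)<t+2h$.
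\end{lemma}
\begin{proof}
Call $a\in A$ \emph{relevant} for a window if $a+b$ lies in $C$ and in that window for some $b\in B$. We maintain two invariants at the start of each call: exactly the points of $C$ with $y<t$ have been reported, and the cells of $L$ contain all relevant points. Both hold for the first call.

A sum with $y<t$ equals or is dominated by a reported point, so its $x$-coordinate is at least $X$. This gives $S_i(X)\ge t$. The last claim of the lemma follows from $\mathrm{top}(I).y<y_I+h$.

Let $a\in I$ be relevant, with partner $b$. The points of $C$ have decreasing $x$-coordinates, so $\mathrm{top}(I).x+b.x\le a.x+b.x<X$. Hence $y_I+\beta(X-\mathrm{top}(I).x)\le a.y+b.y<t+h$, and $I$ passes Line~\ref{line:filter}. In particular, if no cell passes, the window contains no point of $C$. If $h>1$, the invariants carry over to the two recursive calls by induction.

Let $h=1$. At any time, the next point of $C$ is the sum with $x<X$ for which $(y,x)$ is lexicographically smallest. It has the form $a_i+b(X-a_i.x)$. If it lies in the window, then $a_i$ is relevant and $S_i(X)<t+1$. The same inequality held for all earlier budgets, so $i\in P$ and the point is reported. If it lies above the window or does not exist, then $S_i(X)\ge t+1$ for all $i$, and $P$ is empty.
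\end{proof}

By Lemma~\ref{lem:correct}, each surviving cell contains an index that is within $2h$ of the minimum of $S_i(X)$. It remains to show that such indices are rare.

\subsection{Near-Minima of a Random Walk with Arbitrary Drift}
Fix weights $w_1,\dots,w_{n-1}>0$ and a tolerance $\theta>0$, and let $v_j=\min\{w_j/\theta,1\}$. Let $\varepsilon_1,\dots,\varepsilon_{n-1}\in\{0,1\}$ be independent fair coins. We cut $1,\dots,n-1$ from left to right into \emph{blocks}, closing a block as soon as its sum of the $v_j^2$ reaches $144$. Every block has sum less than $145$. All blocks except possibly the last have sum at least $144$; we call such blocks \emph{full}. The index $0$, which has no coin, joins the first block.

A full block carries enough noise to raise the walk by $\theta$ while changing probabilities only by a constant factor.

\begin{lemma}\label{lem:lift}
Let $\varepsilon\in\{0,1\}^m$ be the vector of coins of a full block. Using independent auxiliary coins, one can define a vector $\varepsilon'\in\{0,1\}^m$ with $\varepsilon'\ge\varepsilon$ in every coordinate, and an event $G$ with $\Pr[G]\ge1/2$, such that
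\begin{enumerate}
\item[(i)] $G$ implies $\sum_j w_j(\varepsilon'_j-\varepsilon_j)\ge\theta$, and
\item[(ii)] $\Pr[G\text{ and }\varepsilon'=z]\le 11\cdot2^{-m}$ for every $z\in\{0,1\}^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta_j$ be $1$ with probability $v_j/12$ and $0$ otherwise, and put $\varepsilon'_j=\max\{\varepsilon_j,\eta_j\}$. Let $Z=\sum_j v_j(1-\varepsilon_j)\eta_j$. Since $w_j\ge\theta v_j$, the sum in (i) is at least $\theta Z$. We have $\E Z=\sum_jv_j^2/24\ge6$ and $\operatorname{Var}Z\le\sum_jv_j^3/24\le\E Z$. Chebyshev's inequality gives $\Pr[Z<1]\le\E Z/(\E Z-1)^2\le6/25$.

Next, $\Pr[\varepsilon'=z]=2^{-m}\rho(z)$ with $\rho(z)=\prod_j\bigl(1+(2z_j-1)v_j/12\bigr)$. Therefore
\[
\E\rho(\varepsilon')=\prod_j\bigl(1+v_j^2/144\bigr)\le e^{145/144}<11/4,
\]
and Markov's inequality gives $\Pr[\rho(\varepsilon')>11]<1/4$. Let $G$ be the event that $Z\ge1$ and $\rho(\varepsilon')\le11$.
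\end{proof}

Now fix a drift $d_0,\dots,d_{n-1}\in\R\cup\{\infty\}$ and a level $t\in\R$, and consider
\[
S_i=d_i+\sum_{j\le i}w_j\varepsilon_j .
\]
The walk \emph{survives} if $S_i\ge t$ for all $i$. A block is \emph{visited} if it contains an index $i$ with $S_i<t+\theta$.

\begin{lemma}\label{lem:walk}
For every integer $r\ge1$, the probability that the walk survives and more than $8r$ blocks are visited is at most $2(11/12)^r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lift} to each full block independently, and call the block \emph{good} if its event $G$ occurs. Number the blocks from left to right. Let $\tau_1$ be the first visited block, and let $\tau_{q+1}$ be the first visited block with number at least $\tau_q+2$. This defines $\tau_1,\dots,\tau_R$ for some $R\ge0$. Every visited block is some $\tau_q$ or $\tau_q+1$, so at most $2R$ blocks are visited. If block $\tau_q+1$ exists and is full, we call it the $q$-th \emph{probe}. The $q$-th probe exists whenever $q<R$.

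\emph{Many probes are good.} Whether $\tau_q=\ell$, and which earlier probes are good, is determined by the coins of the blocks up to $\ell$. Given these coins, block $\ell+1$ is good with probability at least $1/2$ if it is full. So the probability that the first $4r$ probes exist and fewer than $r$ of them are good is at most $\Pr[\mathrm{Bin}(4r,1/2)<r]\le e^{-r/2}$, by Hoeffding's inequality.

\emph{A surviving walk rarely returns after many good probes.} For $j\ge0$, let $F_j$ be the event that the walk survives and at least $j$ of the probes $q<R$ are good. We claim that for $j\ge1$,
\begin{equation}\label{eq:halving}
\Pr[F_j]\le11\Pr[F_{j-1}\setminus F_j].
\end{equation}
Let $F_{j,\ell}$ be the event that $F_j$ occurs and the $j$-th good probe is block $\ell$. Let $F'_{j,\ell}$ be the event that the walk survives, $\tau_R=\ell-1$, and exactly $j-1$ of the probes $q<R$ are good. The events $F'_{j,\ell}$ are disjoint for different $\ell$, and they are contained in $F_{j-1}\setminus F_j$.

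Fix all coins outside block $\ell$, including the auxiliary ones. The event $F'_{j,\ell}$ does not depend on the auxiliary coins of block $\ell$. It is thus described by a set $Y$ of values of the coin vector $\varepsilon$ of that block. Suppose that $F_{j,\ell}$ occurs, and replace $\varepsilon$ by $\varepsilon'$. The walk is unchanged before block $\ell$ and does not decrease inside it. After the block it rises by at least $\theta$. So the new walk survives and visits no block after $\ell$. Its sequence $\tau_1,\tau_2,\dots$ agrees with the old one up to the entry $\ell-1$ and ends there, and exactly $j-1$ earlier probes are good. This means that $\varepsilon'\in Y$.

We have shown that $F_{j,\ell}$ implies that block $\ell$ is good and $\varepsilon'\in Y$. By Lemma~\ref{lem:lift}(ii), $\Pr[F_{j,\ell}]\le11\Pr[F'_{j,\ell}]$. Summing over $\ell$ proves~\eqref{eq:halving}. Since $F_j\subseteq F_{j-1}$, it follows that $\Pr[F_j]\le\frac{11}{12}\Pr[F_{j-1}]$, and so $\Pr[F_r]\le(11/12)^r$.

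Finally, if the walk survives and more than $8r$ blocks are visited, then $R>4r$. Either fewer than $r$ of the first $4r$ probes are good, or $F_r$ occurs. The total probability is at most $e^{-r/2}+(11/12)^r\le2(11/12)^r$.
\end{proof}

\subsection{Running Time, Space Consumption and Output Size}
Throughout this subsection, $A$ is rough with gap bounds $s_j$, and $B$ is a fixed Pareto set. If $B$ is random, we condition on it. Let $H\ge1$ be at least $\sum_js_j$ plus the height of $B$, and let $N=H+|B|+2$. Note that $|A|\le N$ and $H^*\le2H$. Fix a number $u$ with $1\le u\le\min_j\sqrt{s_j}$; the choice $u=1$ is always allowed.

The budgets that SRS encounters depend on the noise. We therefore need a statement about all budgets at once.

\begin{lemma}\label{lem:few}
With high probability, the following holds for all budgets $X$, all powers of two $1\le h\le2H$, and all multiples $t$ of $h$ in $[0,2H)$. If $S_i(X)\ge t$ for all $i$, then the set $\{a_i:S_i(X)<t+2h\}$
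\begin{enumerate}
\item[(a)] meets $\bigO(h\log N)$ of the $h$-cells, and
\item[(b)] has $\bigO(\log N)$ elements if $h\le u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_j(p)=\inf\{y:\Pr[g_j\le y]\ge p\}$ be the quantile function of $g_j$. We generate $g_j$ as $Q_j(U_j+\varepsilon_j/2)$, where $U_j$ is uniform in $(0,1/2)$ and $\varepsilon_j$ is a fair coin. Then
\[
g_j=Q_j(U_j)+w_j\varepsilon_j\qquad\text{with}\qquad w_j=Q_j(U_j+\tfrac12)-Q_j(U_j).
\]
For $z=Q_j(p)$ we have $\Pr[g_j<z]\le p$, so roughness gives $\Pr[g_j<z+\sqrt{s_j}]\le p+1/2$. Hence $Q_j(p')\ge z+\sqrt{s_j}$ for all $p'>p+1/2$. The monotone function $Q_j$ is almost surely continuous at $U_j+1/2$, so almost surely $w_j\ge\sqrt{s_j}$. We condition on all $U_j$.

For fixed $X$, the sequence $S_i(X)$ is now a walk as in Lemma~\ref{lem:walk}, with drift $d_i=\beta(X-a_i.x)+\sum_{j\le i}Q_j(U_j)$. As a function of $X$, the drift changes only at the numbers $a.x+b.x$, which are not random. So there are at most $|A||B|+1$ different drifts, and there are $\bigO(H)$ pairs $(h,t)$. We apply Lemma~\ref{lem:walk} with $\theta=2h$ and $r=\Theta(\log N)$ to each of the $\bigO(N^3)$ combinations. With high probability, each of the sets in question lies in $\bigO(\log N)$ blocks.

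For (a), we show that a block meets $\bigO(h)$ cells. Cut the block at all gaps larger than $h$. A piece of height $y$ meets at most $y/h+2$ cells. So the block meets at most $2+2\sum_j\min\{g_j/h,1\}$ cells, where $j\ge1$ ranges over its indices. If $v_j<1$, then $g_j\le s_j\le w_j^2=4h^2v_j^2$. If $v_j=1$, then $1\le4hv_j^2$. In both cases $\min\{g_j/h,1\}\le4hv_j^2$, and the sum is at most $4h\cdot145$.

For (b), $h\le u$ gives $w_j\ge h$ and hence $v_j\ge1/2$. So every block has $\bigO(1)$ indices.
\end{proof}

\begin{observation}\label{obs:sparse}
With high probability, every interval $[y,y+u)$ contains the $y$-coordinates of only $\bigO(\log N)$ points of $A$.
\end{observation}

Indeed, $q+1$ such points require $q$ consecutive gaps smaller than $u$. Each gap is that small with probability at most $1/2$, so this happens with probability at most $N2^{-q}$.

\begin{theorem}\label{thm:main}
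With high probability, SRS computes the Pareto sum of $A$ and $B$ in time
\[
\bigO(H\log^3N+k\log^2N)
\]
and uses $\bigO(|A|+|B|+\sqrt{H\log N})$ space apart from the output. Its expected running time is $\bigO(H\log^3N+\E[k]\log^2N)$.
\end{theorem}
\begin{proof}
Assume the events of Lemma~\ref{lem:few} and Observation~\ref{obs:sparse}. By Lemma~\ref{lem:correct} and Lemma~\ref{lem:few}(a), only $\bigO(h\log N)$ cells pass Line~\ref{line:filter} in a call with parameter $h$. A call receives at most twice as many cells as its parent kept, and it spends $\bigO(\log N)$ time on filtering and splitting each of them. There are at most $H^*/h$ calls with parameter $h$. Together they cost $\bigO(H\log^2N)$, and there are $\bigO(\log N)$ values of $h$.

In a call with $h=1$, the surviving cells contain $\bigO(\log^2N)$ points by Observation~\ref{obs:sparse}. So Line~\ref{line:points} takes $\bigO(\log^3N)$ time, and there are at most $H^*$ such calls. Afterwards $|P|=\bigO(\log N)$ by Lemma~\ref{lem:few}(b). Each iteration of the loop thus takes $\bigO(\log^2N)$ time and reports a point of $C$.

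At any time, at most one call is active for each $h$. Its lists have size $\bigO(\min\{h\log N,H/h\})$, and these sizes sum to $\bigO(\sqrt{H\log N})$.

For the expectation, note that SRS never takes more than $\bigO((H+k)|A|\log N)=\bigO(N^3\log N)$ time. It suffices to make the failure probability at most $N^{-4}$.
\end{proof}

\begin{theorem}\label{thm:output}
If every interval $[y,y+u)$ contains the $y$-coordinates of at most $m$ points of $B$, then $k=\bigO((H/u)\,m\log N)$ with high probability.
\end{theorem}
\begin{proof}
Let $h$ be the largest power of two with $h\le u$. Consider one of the $\bigO(H/u)$ windows $[t,t+h)$ that can contain a sum. Let $X$ be the $x$-coordinate of the last point of $C$ below $t$, or $\infty$ if there is none. As in Lemma~\ref{lem:correct}, $S_i(X)\ge t$ for all $i$. If $a_i+b\in C$ lies in the window, then $S_i(X)<t+h$. By Lemma~\ref{lem:few}(b), there are $\bigO(\log N)$ such indices $i$. For each of them, at most $m$ points $b$ give a sum in the window.
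\end{proof}

\begin{corollary}\label{cor:phi}
Let $A$ and $B$ have size $n$, let $A$ be $\phi$-smooth with $\phi\le n$, and let $B$ have height at most $n$. With high probability, SRS runs in time $\bigO(n\phi^2\log^3n+k\log^2n)$, and the same bound with $\E[k]$ holds in expectation. If $\phi\le\sqrt{n/\log n}$, it uses $\bigO(n)$ space apart from the output, with high probability.

If $B$ is $\phi$-smooth as well, then $k=\bigO(n\phi\log^2n)$ and the running time is $\bigO(n\phi^2\log^4n)$, with high probability and in expectation.
\end{corollary}
\begin{proof}
Scale as in Observation~\ref{obs:scale} and apply Theorem~\ref{thm:main} with $H=8n\phi^2$. For the second part, apply Theorem~\ref{thm:output} with $u=2\phi$. Observation~\ref{obs:sparse}, applied to $B$, gives $m=\bigO(\log n)$. The bound on $\E[k]$ follows because always $k\le n^2$.
\end{proof}

\section{Further Input Models}\label{sec:inputs}
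\subsection{Relative Perturbations}
Pareto sets with integer $y$-coordinates in $[0,W]$ can encode (min,+)-convolution of length $\Omega(W)$, by the construction of Theorem~\ref{thm:reduce} without noise. A relative error in the gaps of one set removes this difficulty from every such instance.

\begin{corollary}
Take any two Pareto sets with real $x$-coordinates and integer $y$-coordinates in $[0,W]$, where $W\ge2$. Let $1/W\le\sigma\le1$, and multiply each gap of the first set by an independent uniform factor from $[1,1+\sigma]$. Then SRS computes the Pareto sum of the resulting sets in time $\bigO(W\sigma^{-2}\log^3W)$, with high probability and in expectation.
\end{corollary}
\begin{proof}
Scale by $\kappa=8/\sigma^2$. An original gap $\gamma\ge1$ becomes uniform on an interval of length $\kappa\sigma\gamma$, and it is bounded by $s=2\kappa\gamma$. Since $\kappa\sigma\gamma\ge2\sqrt s$, the set is rough, and we can take $H=3\kappa W$. Theorem~\ref{thm:output} with $u=4/\sigma\le\kappa$ and $m=1$ gives $k=\bigO(W\sigma^{-1}\log W)$. Now apply Theorem~\ref{thm:main}.
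\end{proof}

\subsection{Smoothed (min,+)-Convolution}
For integer sequences with bounded differences, the worst-case bound of~\cite{chi} is $\tilde{\bigO}(n^{1.5})$. Noise in one of the two sequences brings this down to near-linear time, even for real entries.

\begin{corollary}
Let $f,f'$ be real sequences of length $n$ whose consecutive differences lie in $[-1,1]$. Let $f'$ be fixed, and let the differences of $f$ be independent with densities at most $\phi\le n/3$. Then their (min,+)-convolution can be computed in time $\bigO(n\phi^2\log^3n)$, with high probability and in expectation.
\end{corollary}
\begin{proof}
Use the points $(-i,(f[i]+2i)/3)$ and $(-j,(f'[j]+2j)/3)$. Both sets have gaps in $[1/3,1]$, and the first is $3\phi$-smooth. The convolution $c$ satisfies $c[\ell]\le c[\ell+1]+1$, so $c[\ell]+2\ell$ is strictly increasing. Hence $C$ consists of the $2n-1$ points $(-\ell,(c[\ell]+2\ell)/3)$, and Corollary~\ref{cor:phi} applies.
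\end{proof}

\subsection{Random Input Generators}
The sorted generator of~\cite{funke} draws the $x$-coordinates and the $y$-coordinates independently and pairs them in opposite orders. In the experiments reported there, the output size is linear, so the bound $\bigO(nk)$ for successive search is quadratic.

\begin{corollary}
Let $A$ and $B$ come from the sorted generator with $n$ points each. Suppose that all $y$-coordinates are uniform on $[0,1]$, or that all are exponential with mean $1$. Then, with high probability, SRS computes their Pareto sum in time $n\log^{\bigO(1)}n$.
\end{corollary}
\begin{proof}
Condition on the $x$-coordinates. Let $E_j$ denote independent exponential variables with mean $1$. The gaps between $n$ sorted exponential samples are distributed as $E_j/m_j$ with $m_j=n-j$. Sorted uniform samples are distributed as the first $n$ arrivals of a Poisson process of rate $n$, conditioned on exactly $n$ arrivals in $[0,1]$. This condition has probability $\Theta(n^{-1/2})$, so for the two sets it increases failure probabilities by a factor $\bigO(n)$. We may therefore drop it, and then the gaps are $E_j/m_j$ with $m_j=n$.

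With high probability, all $E_j$ are at most $\lambda=\Theta(\log n)$. Conditioned on this, they remain independent and have densities at most $2$. Scale by $\kappa=16\lambda n$ and put $s_j=\kappa\lambda/m_j$. An interval of length $\sqrt{s_j}$ has probability at most $2m_j\sqrt{s_j}/\kappa=2\sqrt{\lambda m_j/\kappa}\le1/2$. So both sets are rough, and $H=\bigO(n\log^3n)$. Theorem~\ref{thm:output} with $u=1$ and Observation~\ref{obs:sparse} give $k=\bigO(H\log^2n)$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Conclusions and Future Work}
The near-quadratic cost of planar Pareto sums is not robust. Constant relative noise in the steps of one set, in one objective, is enough for an elementary algorithm to run in near-linear time. Since the second set may be arbitrary, Theorem~\ref{thm:main} also applies to each step when several independent rough sets are added one after another.

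Several questions remain open. We have not determined the exact dependence on $\phi$: the best exponent lies between $1$ and $2$, and we do not know whether the techniques of~\cite{av,cimy} can bring it below $2$. Our results are purely theoretical, and the constants in the analysis are large. Experiments would have to show how SRS compares with the engineered algorithms of~\cite{funke}, in particular on road networks, where gaps are not independent. Finally, our argument uses the linear order of a planar Pareto set. A smoothed analysis for three or more objectives would need a different model.

\end{document}
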